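\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hp}{\mathbb{H}}
\newcommand{\BM}{\mathscr{BM}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\reg}{\partial_{\mathrm{reg}}\Omega}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Vortex sheet limits of the no-slip $\alpha$-Euler equations]{Vortex sheet limits of the no-slip $\alpha$-Euler equations: arbitrary planar domains and boundary coupling}
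\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $\al$-Euler equations with no-slip boundary conditions, for initial data of finite energy whose vorticity is a bounded measure with non-negative singular part. We prove that in every planar domain, with no assumption on its boundary, a subsequence of solutions converges as $\al\to0$ to a weak solution of the Euler equations. The limit is boundary coupled along every uniformly smooth unbounded component of the boundary, and along the whole smooth part of the boundary if the initial vorticity is integrable. In the half-plane it therefore obeys the method of images. This answers two questions of Busuioc, Iftimie, Lopes Filho and Nussenzveig Lopes, who treated the half-plane with test functions supported in the interior.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the vanishing $\al$ limit of the two-dimensional $\al$-Euler equations, with the no-slip condition and vortex sheet initial data. In smooth bounded domains, convergence to the Euler equations was proved in \cite{LNTZ} for $H^3$ velocities and in \cite{BI} for vorticities in $L^p$, $p>1$. For measures, the whole plane is treated in \cite{BLT,Go}. The only result known to us for measures in the presence of a boundary is that of Busuioc, Iftimie, Lopes Filho and Nussenzveig Lopes \cite{BILN}. It states that in the half-plane a subsequence converges to a weak solution of the kind constructed by Delort \cite{De}, the test functions being supported away from the boundary. The last section of \cite{BILN} raises two questions: whether this limit is boundary coupled, so that the method of images applies to it, and whether convergence holds in a smooth bounded domain. We give a positive answer to both. For the second, neither smoothness nor boundedness is needed.

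The proof in \cite{BILN} rests on an explicit formula for the velocity. We work instead with the vorticity $\om=\curl u$ of the filtered velocity, and we work locally. Because of the no-slip condition, extending $u$ by zero creates no vorticity on the boundary, so Delort's argument can be applied across the boundary. The difficulty is that $\om$ contains a boundary layer of amplitude $\al^{-1/2}$ whose sign is, in general, the wrong one. We show that the layer does not concentrate at points as long as $\al\int_{\partial\Om}\om^2$ is locally bounded. On an unbounded wall we then deduce such a bound, after integration in time, from the transport of potential vorticity. For other walls we prove an $L^1$ estimate of $\om$ in terms of the potential vorticity, uniform in $\al$.

Boundary coupled solutions were introduced by Lopes Filho, Nussenzveig Lopes and Xin \cite{LNX1,LNX2}. They obtained them as limits of smooth Euler flows, by means of an a priori bound on the slip velocity. Proposition \ref{prop-wall} below is modelled on that bound, with $\sqrt\al\,\om$ replacing the slip velocity, which here is zero. For compact boundaries, Iftimie, Lopes Filho, Nussenzveig Lopes and Sueur \cite{ILNS} showed that limits of smooth Euler flows are boundary coupled if the vorticity is integrable or if circulation is conserved, and they related this property to the force exerted on the wall. Parts (iii) and (iv) of Theorem \ref{theo-conv} are the counterparts of their results for the limit $\al\to0$. The existence of Delort solutions in rough domains was pointed out in \cite[Section 5.3]{GL}. In the whole plane, a recent preprint of Li \cite{Li} removes the sign condition from the existence problem by convex integration; it does not address the convergence of regularizations.

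The plan is as follows. We end this Introduction with the statement of the results. Section \ref{sect-prelim} recalls Delort's compactness argument. Section \ref{sect-reg} contains a regularity result and two identities, and Section \ref{sect-exist} proves existence for fixed $\al$. In Section \ref{sect-dec} we split the vorticity into interior and boundary parts, and in Section \ref{sect-bdry} we prove the two estimates that control the boundary part. We pass to the limit in Section \ref{sect-lim} and close with some comments.

Throughout, $\Om\subset\R^2$ is an arbitrary non-empty connected open set. With $(a,b)^\perp=(-b,a)$ and a modified pressure $\pi$, the $\al$-Euler equations read
\begin{equation}\label{aE}
\partial_t(u-\al\Delta u)+q\,u^\perp=-\nabla\pi,\qquad \dive u=0,\qquad u|_{\partial\Om}=0,
\end{equation}
where $q=\curl(u-\al\Delta u)$ is the \emph{potential vorticity}. We always regard $q$ as a distribution on the open set $\Om$, and we take $0<\al\le1$.

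Let $\cV$ be the space of divergence free fields in $C_c^\infty(\Om)$, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. We equip $V$ with the scalar product $(u,w)_\al=\int(u\cdot w+\al\nabla u:\nabla w)$ and the corresponding norm $\|\cdot\|_\al$. For $w\in L^2$ define $J_\al w\in V$ by $(J_\al w,\Phi)_\al=\int w\cdot\Phi$ for all $\Phi\in V$. Then $\|J_\al w\|_\al\le\|w\|_{L^2}$. We write $\BM$ for the bounded Radon measures. Our assumption on the initial data is
\begin{equation}\label{data}
v_0\in H,\qquad q_0:=\curl v_0=\mu_0+f_0,\qquad \mu_0\in\BM_+(\Om),\quad f_0\in L^1(\Om),
\end{equation}
where we choose $\mu_0$ to be the singular part of $q_0$.

\begin{definition}\label{def-sol}
A \emph{weak solution} of \eqref{aE} with datum $v_0$ is a weakly continuous map $u:[0,\infty)\to V$ such that $\|u(t)\|_\al\le\|J_\al v_0\|_\al$, $q(t)$ is bounded in $\BM(\Om)$, and
\begin{equation}\label{weak}
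(u(t),\Phi)_\al+\int_0^t\!\!\int_\Om u^\perp\cdot\Phi\,dq\,dt'=\int_\Om v_0\cdot\Phi\qquad\forall\,\Phi\in\cV,\ t\ge0.
\end{equation}
It is \emph{admissible} if for every $t$ one can write $q(t)=\mu+f$ with
\begin{equation}\label{adm}
\mu\ge0,\qquad \mu(\Om)\le\mu_0(\Om),\qquad \int_\Om(|f|-\lambda)_+\le\int_\Om(|f_0|-\lambda)_+\quad\forall\lambda\ge0.
\end{equation}
\end{definition}

The integral in \eqref{weak} makes sense because $u$ is continuous in $\Om$, see Lemma \ref{lem-reg}. In the half-plane $\hp=\{x_2>0\}$, \eqref{data} is exactly the hypothesis of \cite[Theorem 2]{BILN}. The solutions considered there are weak solutions in the above sense, since $\cV=\nabla^\perp C_c^\infty(\hp)$.

Let $\reg$ be the set of boundary points near which $\partial\Om$ is a $C^\infty$ curve with $\Om$ lying on one side, and let $n$ be the outer unit normal there. This set may be empty. For $\Sigma$ open in $\reg$, the space $C_c^\infty(\Om\cup\Sigma)$ consists of the functions that are smooth up to $\Sigma$ and have compact support in $\Om\cup\Sigma$.

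\begin{definition}\label{def-euler}
A weakly continuous map $v:[0,\infty)\to H$ is a \emph{weak solution of the Euler equations} with datum $v_0$ if
\begin{equation}\label{euler}
\int_\Om v(t)\cdot\Phi-\int_\Om v_0\cdot\Phi=\int_0^t\!\!\int_\Om v\otimes v:\nabla\Phi\qquad\forall t\geq0
\end{equation}
for all $\Phi\in\cV$. It is \emph{boundary coupled along} $\Sigma$ if \eqref{euler} holds for all divergence free $\Phi\in C_c^\infty(\Om\cup\Sigma)$ with $\Phi\cdot n=0$ on $\Sigma$.
\end{definition}

These are the velocity formulations; for the equivalent vorticity formulations see \cite{LNX1,ILNS}.

An \emph{infinite wall} is a component $\Gamma=\gamma(\R)$ of $\partial\Om$, parametrized by arc length, with the following two properties. First, each derivative of $\gamma$ of positive order is bounded. Second, for some $\delta>0$ the map
\begin{equation}\label{tube}
\R\times(-\delta,\delta)\ni(s,r)\longmapsto\gamma(s)+r\gamma'(s)^\perp
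\end{equation}
is a diffeomorphism onto its image, and its value lies in $\Om$ exactly when $r>0$. The boundary of a half-plane, of a strip, or of the region above a graph whose derivatives are all bounded consists of infinite walls.

Our main results are the following.

\begin{theorem}[Existence]\label{theo-exist}
Assume \eqref{data}. For every $\al$ there is an admissible weak solution of \eqref{aE} with datum $v_0$. If $\Om$ is the half-plane or a smooth bounded domain, then every weak solution is admissible and satisfies $q(t)(\Om)=q_0(\Om)$.
\end{theorem}

\begin{theorem}[Convergence]\label{theo-conv}
Let $\Om\subset\R^2$ be any domain and assume \eqref{data}. Let $\al_k\to0$ and let $u_k$ be admissible weak solutions of the $\al_k$-Euler equations with datum $v_0$. Along a subsequence,
\[
u_k(t)\rightharpoonup v(t)\ \text{ in }L^2(\Om),\qquad q_k(t)\rightharpoonup\curl v(t)\ \text{ weak-$*$ in }\BM(\Om)\qquad\forall t\ge0,
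\]
and $u_k\to v$ in $C^0([0,T];L^p_{loc}(\Om))$ for all $T>0$ and $1\le p<2$. Moreover:
\begin{enumerate}
\item[(i)] $v$ is a weak solution of the Euler equations with datum $v_0$, and $\|v(t)\|_{L^2}\le\|v_0\|_{L^2}$.
\item[(ii)] $v$ is boundary coupled along the union of the infinite walls of $\Om$.
\item[(iii)] If $q_0\in L^1(\Om)$, then $v$ is boundary coupled along $\reg$.
\item[(iv)] If $\Om$ is smooth and bounded, then $(\curl v(t))(\Om)\le q_0(\Om)$ for all $t$. If equality holds for almost every $t$, then $v$ is boundary coupled along $\partial\Om$.
\end{enumerate}
\end{theorem}

The convergence theorem of \cite{BILN} corresponds to part (i) with $\Om=\hp$. For that domain, part (ii) has the following consequence.

\begin{corollary}[Method of images]\label{cor-images}
Let $\Om=\hp$ and let $v$ be as in Theorem \ref{theo-conv}. Extend its first component evenly and its second component oddly in $x_2$. The resulting field is a weak solution of the Euler equations in $\R^2$.
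\end{corollary}

\section{Notation and preliminary results}\label{sect-prelim}

Elements of $H$ and $V$ are extended by zero to $\R^2$, where they remain divergence free. For $u\in V$ we write $\om=\curl u\in L^2(\R^2)$, so that $q=\om-\al\Delta\om$ in $\Om$ and $\sqrt\al\|\om\|_{L^2}\le\|u\|_\al$. We set
\[
S(u)=u\otimes u-\tfrac12|u|^2\,\mathbb I .
\]
The fundamental solution of $1-\al\Delta$ in $\R^2$ is $G_\al=\al^{-1}G_1(\cdot/\sqrt\al)$. It is positive, has integral one and belongs to $L^2$. We fix a radial mollifier $\rho\ge0$ supported in the open unit disk and put $\rho_\ep=\ep^{-2}\rho(\cdot/\ep)$.

A \emph{patch} at $x_0\in\Om\cup\reg$ is a pair $(B,D)$, where $B$ is an open disk centered at $x_0$ and $D\subset\Om$ is a smooth bounded domain with $D\cap B=\Om\cap B$. If $x_0\in\Om$ we take $D=B\Subset\Om$. If $x_0\in\reg$ we take $B$ so small that $\partial\Om\cap B$ is an arc of $\reg$ which cuts $B$ into two simply connected pieces. Any $u\in V$ equals $\nabla^\perp\psi$ in $B$. We normalize $\psi$ to have mean zero in the first case and to vanish on $B\setminus\Om$ in the second. By the Poincar\'e inequality,
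\begin{equation}\label{psi}
\|\psi\|_{H^1(B)}\le C\|u\|_{L^2(B)},\qquad \|\psi\|_{H^2(B)}\le C\|u\|_{H^1(B)}.
\end{equation}
If $\chi\in C_c^\infty(B)$, then $\chi\psi\in H^2_0(D)\subset H^2(\R^2)$. Functions and measures on $D$ or $\Om$ are also extended by zero.

We call a sequence $\sigma_k$ \emph{diffuse} if it is bounded in $\BM(\R^2)$ and
\[
\lim_{r\to0}\ \limsup_{k\to\infty}\ \sup_{x\in\R^2}|\sigma_k|(B(x,r))=0 .
\]
Finite sums of diffuse sequences are diffuse. So is any sequence of functions $f$ satisfying the last condition in \eqref{adm}, because $\int_E|f|\le\lambda|E|+\int(|f_0|-\lambda)_+$. A bounded sequence of measures supported in a fixed compact set is diffuse if no weak-$*$ limit point of $|\sigma_k|$ has an atom, and in particular if it is bounded in $L^2$.

The next lemma is due to Delort \cite{De}. We include a proof, which uses the symmetrization of Schochet \cite{Sc}.

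\begin{lemma}\label{lem-delort}
Let $\xi_k\in H^2(\R^2)$ be bounded in $H^1$ and supported in a fixed compact set.
\begin{enumerate}
\item[(a)] If $\Delta\xi_k=p_k+\sigma_k$ with $p_k\ge0$ and $\sigma_k$ diffuse, then $p_k$ is diffuse.
\item[(b)] If $\Delta\xi_k$ is diffuse and $\xi_k\rightharpoonup\xi$ in $H^1$, then $\int S(\nabla^\perp\xi_k):\nabla X\to\int S(\nabla^\perp\xi):\nabla X$ for every $X\in C_c^\infty(\R^2;\R^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The mass $\int p_k=-\int\sigma_k$ is bounded. For small $r$, test the equation with a logarithmic cutoff which equals $1$ on $B(x,r)$, vanishes outside $B(x,\sqrt r)$, and has Dirichlet integral at most $C/|\log r|$. This gives
$\int_{B(x,r)}p_k\le C|\log r|^{-1/2}+|\sigma_k|(B(x,\sqrt r))$.

(b) Let $Q$ be the symmetric bilinear form, continuous on $H^1$, with $Q(\xi,\xi)=\int S(\nabla^\perp\xi):\nabla X$. On compactly supported $H^2$ functions, integration by parts gives $Q(\xi,\xi)=\int\Delta\xi\,X\cdot\nabla\xi$. Hence
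\[
Q(\xi_k,\xi_l)=\iint\frac{(X(x)-X(y))\cdot(x-y)}{4\pi|x-y|^2}\,\Delta\xi_k(x)\Delta\xi_l(y)\,dx\,dy .
\]
Split the kernel into a continuous function and a function supported in $\{|x-y|<r\}$ and bounded independently of $r$. The contribution of the first converges as $k,l\to\infty$, since $\Delta\xi_k$ converges weak-$*$ as a sequence of measures. The upper limit of the modulus of the second contribution tends to zero with $r$. So the double limit of $Q(\xi_k,\xi_l)$ exists. It equals the iterated limit, which is $Q(\xi,\xi)$.
\end{proof}

\section{Velocity and potential vorticity: regularity and two identities}\label{sect-reg}

In this section $\al$ is fixed. For $u\in V$ and a smooth compactly supported field $X$, put
\[
N_\al(u,X)=\int_\Om S(u):\nabla X+\al\int_\Om\om\Bigl(\tfrac12\om\dive X+2\nabla X:\nabla u^\perp+\Delta X\cdot u^\perp\Bigr).
\]
With a universal constant $C$ we have
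\begin{align}
|N_\al(u,X)|&\le C\|X\|_{W^{2,\infty}}\|u\|_\al^2,\label{N1}\\
\Bigl|N_\al(u,X)-\int_\Om S(u):\nabla X\Bigr|&\le C\|X\|_{W^{2,\infty}}\|u\|_\al\,\sqrt\al\,\|\om\|_{L^2(\supp X)}.\label{N2}
\end{align}

\begin{lemma}\label{lem-reg}
Let $(B,D)$ be a patch and let $u\in V$ be such that $q$ is a bounded measure in $B\cap\Om$. Put $M=\|u\|_{H^1(B)}+|q|(B\cap\Om)$. For $\chi\in C_c^\infty(B)$, $s<3$ and $x,y\in\R^2$,
\begin{equation}\label{regul}
\|\chi\psi\|_{H^s(D)}\le CM,\qquad|\nabla(\chi\psi)(x)-\nabla(\chi\psi)(y)|\le CM|x-y|\bigl(1+\bigl|\log|x-y|\bigr|\bigr),
\end{equation}
where $C$ depends on $\al$, $s$, $\chi$ and the patch. In particular $\om|_\Om$ has a trace in $L^2_{loc}(\partial\Om\cap B)$. Moreover,
\begin{align}
\int_\Om w\,dq&=\int_\Om\om\,(w-\al\Delta w)+\al\int_{\partial\Om}\om\,\partial_nw,\label{green}\\
-\int_\Om u^\perp\cdot X\,dq&=N_\al(u,X)+\frac\al2\int_{\partial\Om}\om^2\,X\cdot n\label{rellich}
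\end{align}
for all $w\in H^2\cap H^1_0(D)$ vanishing outside a compact subset of $B$, and all $X\in C_c^\infty(B;\R^2)$.
\end{lemma}

\begin{proof}
In $D$ we have $\Delta^2(\chi\psi)=F:=m+F'$. Here $m=\al^{-1}\chi(\om-q)$, extended by zero, is a measure of total variation at most $CM$, and $F'=[\Delta^2,\chi]\psi$ is supported in $\supp\nabla\chi$ and satisfies $\|F'\|_{H^{-1}(\R^2)}\le CM$. Let $F_j=\rho_{2^{-j}}*F$ for $j\ge0$. Since $|\widehat m|\le CM$ and $|1-\widehat\rho|\le C\min(1,|\cdot|^2)$, the Plancherel theorem gives
\[
\|F-F_j\|_{H^{-2}(\R^2)}\le CM2^{-j},\qquad\|F_j\|_{L^2}\le CM2^j .
\]
Let $\xi_j\in H^2_0(D)\cap C^\infty(\overline D)$ solve $\Delta^2\xi_j=F_j$, and set $\delta_0=\xi_0$, $\delta_j=\xi_j-\xi_{j-1}$. The $H^2$ and $H^4$ estimates for this Dirichlet problem give $\chi\psi=\sum\delta_j$ with
\[
\|\delta_j\|_{H^2(D)}\le CM2^{-j},\qquad\|\delta_j\|_{H^4(D)}\le CM2^j .
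\]
By interpolation the series converges in $H^s(D)$ for $s<3$. Agmon's inequality gives $\|\nabla^2\delta_j\|_{L^\infty}\le CM$, and we also have $\|\nabla\delta_j\|_{L^\infty}\le C\|\delta_j\|_{H^{5/2}(D)}\le CM2^{-j/2}$. As $\nabla\delta_j=0$ on $\partial D$, the increment in \eqref{regul} is at most $CM\sum_j\min(|x-y|,2^{-j/2})$. This proves \eqref{regul}.

Suppose next that $\psi$ is smooth up to the boundary. Then \eqref{green} is Green's formula. We apply it to $w=X\cdot\nabla\psi=-u^\perp\cdot X$. On the boundary $\nabla\psi=0$, so $\nabla^2\psi=\om\,n\otimes n$ and $\partial_nw=\om\,X\cdot n$. Furthermore $\int\om w=\int S(u):\nabla X$ and
\[
\Delta w=X\cdot\nabla\om-2\nabla X:\nabla u^\perp-\Delta X\cdot u^\perp,\qquad
\int_\Om\om\,X\cdot\nabla\om=\frac12\int_{\partial\Om}\om^2X\cdot n-\frac12\int_\Om\om^2\dive X .
\]
Together these give \eqref{rellich}.

In general, choose $\chi=1$ near the support of $w$ or $X$ and write the identities for $\xi_j$. The right-hand sides converge because $\xi_j\to\chi\psi$ in $H^{11/4}(D)$. Near that support, for large $j$, the potential vorticity of $\nabla^\perp\xi_j$ is the restriction to $\Om$ of $\Delta\xi_j-\al\rho_{2^{-j}}*m$, and this function converges weak-$*$ as a measure to the zero extension of $q$. The zero extensions of $w$ and of $X\cdot\nabla\xi_j$ are continuous, and the latter converge uniformly. So the left-hand sides converge as well.
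\end{proof}

Identity \eqref{rellich} is of Rellich--Pohozaev type. By a partition of unity it holds for every $X\in C_c^\infty(\Om\cup\reg)$ near whose support $q$ is a bounded measure. For a weak solution, \eqref{regul} and weak continuity show that $t\mapsto\chi\psi(t)$ is continuous in $H^s(D)$, $s<3$. Hence all terms in \eqref{rellich} are continuous in time.

\section{The existence result}\label{sect-exist}

We first show that the potential vorticity is transported up to the regular part of the boundary.

\begin{lemma}\label{lem-transport}
If $u$ is a weak solution and $\varphi\in C_c^\infty(\Om\cup\reg)$, then
\begin{equation}\label{transport}
\int_\Om\varphi\,dq(t)-\int_\Om\varphi\,dq_0=\int_0^t\!\!\int_\Om u\cdot\nabla\varphi\,dq\,dt' .
\end{equation}
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(\Om)$ this is \eqref{weak} with $\Phi=\nabla^\perp\varphi$. In general, let $d$ be the distance to $\partial\Om$ and let $\eta$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For small $\ep$ we use the test function $\varphi\eta_\ep$, where $\eta_\ep=\eta(\log d/\log\ep)$. The gradient of $\eta_\ep$ is supported in $\{\ep^2\le d\le\ep\}$ and is at most $C/(d|\log d|)$. On the part of this set that lies in $\supp\varphi$, \eqref{regul} gives $|u|\le Cd|\log d|$ uniformly in time. The term containing $\nabla\eta_\ep$ is therefore at most $C\int_0^t|q|(\{0<d<2\ep\})\,dt'$. By dominated convergence this tends to zero and the other terms tend to those of \eqref{transport}.
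\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-exist}]
Let $\Om_j\Subset\Om$ be an increasing sequence of smooth bounded domains exhausting $\Om$. Put $v^j=\rho_{\ep_j}*v_0$, where $\ep_j\to0$ and $\ep_j<\dist(\Om_j,\partial\Om)$. Let $u_0^j$ be the orthogonal projection of $J_\al v^j$ onto $V(\Om_j)\subset V$. It solves the Stokes problem $u_0^j-\al\Delta u_0^j+\nabla\pi=v^j$ in $\Om_j$. So it is smooth, and its potential vorticity is $\rho_{\ep_j}*\mu_0+\rho_{\ep_j}*f_0$. Also $\limsup\|u_0^j\|_\al\le\|J_\al v_0\|_\al$.

By \cite[Theorem 4.1]{BI}, in a smooth bounded domain, possibly multiply connected, every divergence free $H^3$ field vanishing on the boundary is the initial value of a global solution of \eqref{aE} which is bounded and weakly continuous in $H^3$. Let $u^j$ be this solution in $\Om_j$, starting from $u_0^j$. It conserves $\|u^j\|_\al$ and is Lipschitz in space, so $q^j$ is transported by an area preserving flow. With Jensen's inequality this shows that $q^j(t)=\mu^j+f^j$ satisfies \eqref{adm}.

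For $\Phi\in\cV$ and $j$ large, the functions $t\mapsto(u^j(t),\Phi)_\al$ are uniformly Lipschitz by \eqref{rellich} and \eqref{N1}. Hence, along a subsequence, $u^j(t)\rightharpoonup u(t)$ in $V$ for every $t$, where $u$ is weakly continuous and satisfies the energy inequality. Then $q^j(t)\to q(t)$ against $C_c(\Om)$. By \eqref{regul}, $u^j(t)\to u(t)$ locally uniformly in $\Om$, with local bounds independent of $t$. We obtain \eqref{weak} by dominated convergence. For fixed $t$, a further subsequence of $f^j$ converges weakly in $L^1_{loc}(\Om)$ by the Dunford--Pettis theorem, and then $\mu^j$ converges against $C_c(\Om)$. The bounds \eqref{adm} pass to the limit by lower semicontinuity.

Now let $\Om$ be the half-plane or a smooth bounded domain, and let $u$ be any weak solution. Translates of finitely many patches suffice to apply \eqref{regul} on all of $\overline\Om$. Thus $u$ is bounded and log-Lipschitz on $\R^2$, uniformly in time. By Lemma \ref{lem-transport}, the zero extension of $q$ solves $\partial_tq+\dive(uq)=0$ in $\R^2$. A theorem of Ambrosio and Bernard \cite{AB} states that, for a bounded field with an Osgood modulus of continuity, any solution of this equation which is bounded in $\BM(\R^2)$ is the image of its initial value under the flow. Here the flow preserves area and maps $\Om$ onto itself. Both remaining claims follow.
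\end{proof}

\section{Vorticity and potential vorticity: interior and boundary parts}\label{sect-dec}

Time plays no role in this section. We consider sequences
\begin{equation}\label{seq}
\al_k\to0,\qquad u_k\in V,\qquad\sup_k\|u_k\|_{\al_k}<\infty,
\end{equation}
and we omit the index $k$ in the proofs. We say that such a sequence is \emph{tame at} $x_0$ if there is a neighborhood $U$ of $x_0$ in $\R^2$ such that
\[
\om_k\mathbf 1_U\ \text{ is diffuse}\qquad\text{and}\qquad\al_k\int_U\om_k^2\to0 .
\]

The boundary part of the vorticity will be controlled by the following weighted estimate.

\begin{lemma}\label{lem-layer}
Let $D$ be a smooth bounded domain and let $\ell$ solve $-\Delta\ell=1$ in $D$, $\ell|_{\partial D}=0$. There are $\lambda,C>0$ such that, for all small $\al$, every $z\in C^\infty(\overline D)$ with $z-\al\Delta z=0$ satisfies
\[
\int_Dz^2e^{\lambda\ell/\sqrt\al}\le C\sqrt\al\int_{\partial D}z^2 .
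\]
\end{lemma}

\begin{proof}
By Hopf's lemma, $\ell$ is comparable to the distance to $\partial D$ and $|\nabla\ell|$ is bounded below near $\partial D$. Choose $\lambda$ with $\lambda\|\nabla\ell\|_{L^\infty}\le1$, and set $y=\ell/\sqrt\al$, $g(y)=e^{\lambda y}-e^{-2\lambda y}$ and $\Theta=g(y)\ge0$. Since $g'>0$ and $g''=\lambda^2g-3\lambda^2e^{-2\lambda y}$,
\[
2\Theta-\al\Delta\Theta=2g-|\nabla\ell|^2g''+\sqrt\al\,g'\ge g+3\lambda^2|\nabla\ell|^2e^{-2\lambda y}\ge c\,e^{\lambda y}.
\]
In the last step we used the first term where $y\ge1$ and the second where $y\le1$. We also have $2z^2\le\al\Delta(z^2)$. Multiplying this inequality by $\Theta$, which vanishes on $\partial D$, and integrating by parts, we get
\[
\int_Dz^2(2\Theta-\al\Delta\Theta)\le-\al\int_{\partial D}z^2\partial_n\Theta=3\lambda\sqrt\al\int_{\partial D}z^2|\nabla\ell| .\qedhere
\]
\end{proof}

By density, each $\beta\in L^2(\partial D)$ determines a solution $z\in L^2(D)$ with boundary value $\beta$. It satisfies the same estimate, and
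\begin{equation}\label{veryweak}
\int_Dz\,(\zeta-\al\Delta\zeta)=-\al\int_{\partial D}\beta\,\partial_n\zeta\qquad\forall\zeta\in H^2\cap H^1_0(D).
\end{equation}

\begin{proposition}\label{prop-tame}
Assume \eqref{seq} and let $(B,D)$ be a patch at $x_0\in\Om\cup\reg$. Suppose that $q_k=\mu_k+f_k$ in $B\cap\Om$, where $\mu_k\ge0$ has bounded mass and $f_k$ is diffuse. If $x_0\in\reg$, suppose also that
\begin{equation}\label{tracebound}
\sup_k\ \al_k\int_{\partial\Om\cap B}\om_k^2<\infty .
\end{equation}
Then the sequence is tame at $x_0$.
\end{proposition}

\begin{proof}
Take $\chi\in C_c^\infty(B;[0,1])$ equal to $1$ near $x_0$. For $\zeta\in H^2\cap H^1_0(D)$, identity \eqref{green} with $w=\chi\zeta$ reads
\[
\int_D\chi\om\,(\zeta-\al\Delta\zeta)=\int_D\zeta\chi\,d\mu+\int_D\zeta\chi f-\al\int_{\partial D}\chi\om\,\partial_n\zeta+\al\int_D\om\,(2\nabla\chi\cdot\nabla\zeta+\zeta\Delta\chi).
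\]
Let $R$ be the inverse of $1-\al\Delta$ in $D$ with the Dirichlet condition. By the maximum principle its kernel lies between $0$ and $G_\al(x-y)$. Since $\zeta-\al\Delta\zeta$ ranges over all of $L^2(D)$, we obtain
\[
\chi\om=p+a+z+e .
\]
Here $p=R(\chi\mu)\ge0$ and $a=R(\chi f)$ form the interior part. The boundary part $z$ solves \eqref{veryweak} with $\beta=\chi\om$, and is zero if $x_0\in\Om$. The remainder $e\in H^1_0(D)$ solves
\[
\int_D(e\zeta+\al\nabla e\cdot\nabla\zeta)=\al\int_D\om\,(2\nabla\chi\cdot\nabla\zeta+\zeta\Delta\chi)\qquad\forall\zeta\in H^1_0(D).
\]

Taking $\zeta=e$ gives $\|e\|_{L^2}\le C\sqrt\al\|\om\|_{L^2}\le C$. So $e$ is diffuse and $\al\|e\|_{L^2}^2\to0$.

By Lemma \ref{lem-layer} and \eqref{tracebound}, $\int_Dz^2e^{\lambda\ell/\sqrt\al}\le C\al^{-1/2}$. In particular $\al\|z\|^2_{L^2}\to0$. Since $\int_{D\cap B(x,r)}e^{-\lambda\ell/\sqrt\al}\le Cr\sqrt\al$, the Cauchy--Schwarz inequality gives
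\[
\int_{B(x,r)}|z|\le C\sqrt r\qquad\forall x\in\R^2,\ r>0 .
\]
So $z$ is diffuse. The sequence $a$ is diffuse too, because $|a|\le G_\al*|\chi f|$ and $G_\al$ is a probability density.

We turn to $p$. By the no-slip condition $\chi\psi\in H^2(\R^2)$, so the identity
\[
\Delta(\chi\psi)=p+\bigl(a+z+e+2\nabla\chi\cdot\nabla\psi+\psi\Delta\chi\bigr)
\]
holds in the whole plane. By \eqref{psi}, $\chi\psi$ is bounded in $H^1$ and the last two terms are bounded in $L^2$. Lemma \ref{lem-delort}(a) shows that $p$ is diffuse. Hence $\chi\om$ is diffuse.

It remains to prove that $\al\|h\|_{L^2}^2\to0$ for the diffuse sequence $h=p+a$. We have $|h|\le G_\al*m$, where $m=\chi\mu+\chi|f|$ has bounded mass. Therefore $\sqrt\al\|h\|_{L^2}\le C$ and
\[
\al\|h\|_{L^2}^2\le\int\al\,G_\al*|h|\,dm\le C\sup_x\int G_1\Bigl(\frac{x-y}{\sqrt\al}\Bigr)|h(y)|\,dy .
\]
Given $\ep>0$, write $G_1=G'+G''$, with $G'$ bounded and supported in some disk $B(0,L)$, and $\|G''\|_{L^2}\le\ep$. The supremum above is at most
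\[
\|G'\|_{L^\infty}\sup_x\int_{B(x,L\sqrt\al)}|h|+\ep\sqrt\al\|h\|_{L^2}\le o(1)+C\ep .
\]
As $\ep$ is arbitrary, the proof is complete.
\end{proof}

\section{Estimates at the boundary}\label{sect-bdry}

We give two ways of reaching the boundary with Proposition \ref{prop-tame}. The first is dynamical: on an infinite wall, \eqref{tracebound} holds after integration in time. The idea of using a test function which is monotone along the wall comes from \cite{LNX1}.

\begin{proposition}\label{prop-wall}
Let $I$ be a compact arc of an infinite wall $\Gamma$. There is a constant $C$, depending only on $\Om$ and $I$, such that every weak solution of \eqref{aE} satisfies
\[
\al\int_0^T\!\!\int_I\om^2\le C\Bigl(\sup_t\|q(t)\|_{\BM(\Om)}+T\|v_0\|_{L^2}^2\Bigr)\qquad\forall T>0 .
\]
\end{proposition}

\begin{proof}
We use the coordinates \eqref{tube}, decreasing $\delta$ so that $\delta\|\gamma''\|_{L^\infty}\le1/2$. Let $\theta$ be a smooth non-decreasing function of $s$, equal to $0$ near $-\infty$ and to $1$ near $+\infty$, with $\theta'>0$ on $I$. Let $\eta\in C_c^\infty(-\delta,\delta)$ with $\eta(0)=1$. The functions
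\[
\varphi_L=\bigl(\theta(s)-\theta(s-L)\bigr)\eta(r),\qquad L>0,
\]
belong to $C_c^\infty(\Om\cup\Gamma)$ and are bounded in $W^{3,\infty}$ independently of $L$. On $\Gamma$ we have $n=-(\gamma')^\perp$, so $\nabla^\perp\varphi_L\cdot n=-\partial_s\varphi_L$. Since $u\cdot\nabla\varphi_L=u^\perp\cdot\nabla^\perp\varphi_L$, identities \eqref{transport} and \eqref{rellich} give
\[
\frac\al2\int_0^T\!\!\int_\Gamma\om^2\bigl(\theta'(s)-\theta'(s-L)\bigr)=\int_\Om\varphi_L\,dq(T)-\int_\Om\varphi_L\,dq_0+\int_0^TN_\al(u,\nabla^\perp\varphi_L)\,dt .
\]
By \eqref{N1} and the energy inequality, the right-hand side obeys the asserted bound, uniformly in $L$ and $\al$.

Now fix $\al$ and let $L\to\infty$. The assumptions on $\gamma$ allow us to choose patches along $\Gamma$ of fixed size and with uniformly smooth boundaries, so that the constant in \eqref{regul} is the same for all of them. Thus
\[
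\int_\Gamma\om^2\theta'(s-L)\le C_\al\bigl(\|u\|_{H^1(U_L)}+|q|(U_L)\bigr)^2,\qquad U_L=\{s>L-L_0,\ 0<r<\delta\},
\]
with $C_\al$ and $L_0$ independent of $L$. The right-hand side is bounded, and it tends to zero for each $t$ because $U_L$ decreases to the empty set. Its time integral therefore tends to zero, and the proposition follows.
\end{proof}

The second way is elliptic and applies at every regular boundary point. It rests on the following lemma, which we prove by a blow-up argument in the spirit of \cite{AG}.

\begin{lemma}\label{lem-L1}
Let $D$ be a smooth bounded domain. There is a constant $C$ such that, for all small $\al$, if $\xi\in H^2_0(D)$ and $\Delta\xi-\al\Delta^2\xi=\sigma\in\BM(D)$, then
\[
\|\Delta\xi\|_{L^1}+\sqrt\al\,\|\Delta\xi\|_{L^2}\le C\|\sigma\|_{\BM(D)} .
\]
\end{lemma}

\begin{proof}
For $g\in L^2(D)$ let $z\in H^2_0(D)$ solve $\Delta z-\al\Delta^2z=\Delta g$. Then $\int g\Delta\xi=\int z\,d\sigma$. It suffices to prove that
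\begin{equation}\label{dual}
\|z\|_{L^\infty}\le C\al^{-1/2}\sup_x\|g\|_{L^2(B(x,\sqrt\al))},
\end{equation}
because the right-hand side is at most $C\min(\|g\|_{L^\infty},\al^{-1/2}\|g\|_{L^2})$.

Suppose that no such constant exists for small $\al$. After rescaling we find $\al_j\to0$, domains $D_j=\al_j^{-1/2}D$ and functions $z_j\in H^2_0(D_j)$, $g_j\in L^2(D_j)$ such that
\[
\|z_j\|_{L^\infty}=1,\qquad\sup_x\|g_j\|_{L^2(B(x,1))}\to0,\qquad h_j:=z_j-\Delta z_j-g_j\ \text{ is harmonic in }D_j .
\]
Let $\eta\ge0$ be any translate of a fixed cutoff function and put $A=\|\eta^2\Delta z_j\|_{L^2}$. From $\int h_j\Delta(\eta^4z_j)=0$ we get $A^2\le C(A+1)(\|\eta\nabla z_j\|_{L^2}+1)$. An integration by parts gives $\|\eta\nabla z_j\|^2_{L^2}\le C(A+1)$. Hence $A\le C$, and $z_j$ is bounded in $H^2(B(x,1))$ uniformly in $j$ and $x\in\R^2$. Consequently, for any points $x_j\in D_j$, a subsequence of $z_j(x_j+\cdot)$ converges locally uniformly and weakly in $H^2_{loc}(\R^2)$ to a function $z$ with the same bounds. Let $d_j$ denote the distance to $\partial D_j$.

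We claim that $z=0$ if $d_j(x_j)$ is bounded. In this case, along a subsequence, $D_j-x_j$ converges to a half-plane, which we may take to be $\hp$ after a rigid motion. Then $z$ vanishes outside $\hp$ and $\Delta^2z=\Delta z$ in $\hp$. By local regularity for the Dirichlet problem for $\Delta^2$, the function $z$ is smooth in $\overline\hp$ with bounded derivatives. So $h=z-\Delta z$ is bounded and harmonic in $\hp$. Thus $h(\cdot,y)=P_y*h_0$, where $P_y$ is the Poisson kernel and $h_0\in L^\infty(\R)$. Since $z-\Delta z=h\mathbf 1_\hp$ in $\R^2$, we have $z=G_1*(h\mathbf 1_\hp)$. On $\partial\hp$ this reads
\[
\kappa*h_0=0,\qquad\text{where}\quad\kappa=\int_0^\infty G_1(\cdot,y)*P_y\,dy\in L^1(\R).
\]
With $\langle s\rangle=\sqrt{1+s^2}$, the Fourier transform of $\kappa$ is
\[
\widehat\kappa(s)=\int_0^\infty\frac{e^{-\langle s\rangle y}}{2\langle s\rangle}\,e^{-|s|y}\,dy=\frac1{2\langle s\rangle(\langle s\rangle+|s|)} .
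\]
It has no zeros, so by Wiener's theorem the translates of $\kappa$ span a dense subspace of $L^1(\R)$. Hence $h_0=0$, and the claim follows.

The claim implies that $z_j\to0$ uniformly on $\{d_j\le2\}$. At points of $D_j$ where $d_j=1$, the mean value property gives $h_j=(\rho-\Delta\rho)*z_j-\rho*g_j$, which tends to zero uniformly. By the maximum principle, $h_j\to0$ uniformly on $D_j\cap\{d_j\ge1\}$. Now choose $x_j$ with $|z_j(x_j)|=1$. By the claim, $d_j(x_j)\to\infty$. The limit $z$ is then a bounded solution of $z-\Delta z=0$ in $\R^2$ with $|z(0)|=1$. No such solution exists, and \eqref{dual} is proved.
\end{proof}

\begin{proposition}\label{prop-diffuse}
Assume \eqref{seq} and suppose that $q_k$ is diffuse. Then the sequence is tame at every $x_0\in\reg$.
\end{proposition}

\begin{proof}
Fix a patch $(B,D)$ at $x_0$ and a smaller concentric disk $B'$. For $x\in B'$ and $r$ so small that $B(x,3r)\subset B$, take $\chi\in C_c^\infty(B(x,3r);[0,1])$ equal to $1$ on $B(x,2r)$. Write $\chi\psi=\xi'+\xi''$, where $\xi',\xi''\in H^2_0(D)$ solve
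\[
(\Delta-\al\Delta^2)\xi'=[\Delta-\al\Delta^2,\chi]\psi,\qquad(\Delta-\al\Delta^2)\xi''=\chi q .
\]
Then $\om=\Delta\xi'+\Delta\xi''$ in $B(x,2r)$. By Lemma \ref{lem-L1},
\begin{equation}\label{small}
\|\Delta\xi''\|_{L^1}+\sqrt\al\|\Delta\xi''\|_{L^2}\le C|q|(B(x,3r)),
\end{equation}
with $C$ independent of $x$ and $r$.

By \eqref{psi} the commutator is bounded in $H^{-1}$ for fixed $x$ and $r$. Testing its equation with $\xi'$ shows that $u'=\nabla^\perp\xi'\in V$ satisfies \eqref{seq}. The potential vorticity of $u'$ vanishes in $B(x,2r)\cap\Om$. Apply \eqref{rellich} to $u'$ with $X=\eta\tilde n$, where $\tilde n$ is a smooth extension of $n$ and $0\le\eta\in C_c^\infty(B(x,2r))$. By \eqref{N1}, $\al\int_{\partial\Om}\eta\,(\Delta\xi')^2$ is bounded. Proposition \ref{prop-tame} now shows that $u'$ is tame at every point of $B(x,2r)\cap\overline\Om$. By compactness,
\begin{equation}\label{good}
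\mathbf 1_{B(x,r)}\Delta\xi'\ \text{ is diffuse},\qquad\al\int_{B(x,r)}(\Delta\xi')^2\to0 .
\end{equation}

Cover $B'$ by finitely many disks $B(x_i,r)$, $x_i\in B'$, such that the overlap of the disks $B(x_i,3r)$ is bounded by a universal constant. Put $m(r)=\limsup_k\sup_x|q|(B(x,3r))$. From \eqref{small} and \eqref{good} we deduce that $\om$ is bounded in $L^1(B')$ and that
\begin{gather*}
\lim_{r'\to0}\limsup_k\sup_y\int_{B(y,r')\cap B'}|\om|\le Cm(r),\\
\limsup_k\ \al\int_{B'}\om^2\le C\limsup_k\sum_i|q|(B(x_i,3r))^2\le Cm(r),
\end{gather*}
with $C$ independent of $r$. By hypothesis $m(r)\to0$ as $r\to0$, which concludes the proof.
\end{proof}

\section{Passing to the limit}\label{sect-lim}

\begin{proof}[Proof of Theorem \ref{theo-conv}]
\emph{Compactness.} We have $\|u_k(t)\|_{\al_k}\le\|v_0\|_{L^2}$ and, by \eqref{adm}, $\|q_k(t)\|_{\BM}\le\|q_0\|_{\BM}$. For $\Phi\in\cV$ the functions $t\mapsto(u_k(t),\Phi)_{\al_k}$ are uniformly Lipschitz, by \eqref{weak}, \eqref{rellich} and \eqref{N1}. They differ from $\int u_k(t)\cdot\Phi$ by $O(\sqrt{\al_k})$. Hence, along a subsequence, $u_k(t)\rightharpoonup v(t)$ in $H$, locally uniformly in $t$. The limit is weakly continuous, with $v(0)=v_0$ and $\|v(t)\|_{L^2}\le\|v_0\|_{L^2}$. The measures $q_k(t)$ converge to $\curl v(t)$ as distributions in $\Om$, and therefore weak-$*$ in $\BM(\Om)$.

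If $t_k\to t$, then $u_k(t_k)$ is tame at every point of $\Om$ by Proposition \ref{prop-tame}. For cutoffs $\chi$ supported near such a point, $\Delta(\chi\psi_k(t_k))$ is bounded in $L^1$, so $\nabla(\chi\psi_k(t_k))$ is precompact in $L^p$ for $p<2$. Thus $u_k(t_k)\to v(t)$ in $L^p_{loc}(\Om)$. This gives the convergence in $C^0([0,T];L^p_{loc}(\Om))$.

\smallskip
\emph{The equation for tangent test fields.} Let $\Sigma$ be open in $\reg$, possibly empty, and let $\Phi$ be a test field for $\Sigma$ as in Definition \ref{def-euler}, with support $K\subset\Om\cup\Sigma$. We can write
\[
\Phi=\Phi_0+\nabla^\perp\varphi,\qquad\Phi_0\in\cV,\qquad\varphi\in C_c^\infty(\Om\cup\Sigma),\quad\varphi|_\Sigma=0 .
\]
Indeed, cover $K\cap\Sigma$ by the disks $B_i$ of finitely many boundary patches with $B_i\cap\partial\Om\subset\Sigma$. In $B_i\cap\Om$ the field $\Phi$ has a stream function $\varphi_i$ vanishing on the boundary arc. Any two of these agree near each boundary point at which both are defined, and they vanish near boundary points outside $K$. So we may take $\varphi=\sum\chi_i\varphi_i$, where $\chi_i\in C_c^\infty(B_i)$ and $\sum\chi_i=1$ near $K\cap\Sigma$.

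Put $\Lambda_k(t)=(u_k(t),\Phi_0)_{\al_k}-\int_\Om\varphi\,dq_k(t)$. Since $\Phi\cdot n=0$, the boundary term in \eqref{rellich} vanishes for $X=\Phi$. So \eqref{weak} and \eqref{transport} give
\[
\Lambda_k(t)-\Lambda_k(0)=\int_0^tN_{\al_k}(u_k,\Phi)\,dt' .
\]
As $\varphi\in C_0(\Om)$, we have
\[
\int_\Om\varphi\,dq_k(t)\to\int_\Om\varphi\,d(\curl v(t))=-\int_\Om v(t)\cdot\nabla^\perp\varphi .
\]
The equality follows by cutting $\varphi$ off at distance $\ep$ from $\Sigma$ and letting $\ep\to0$; the gradients stay bounded because $\varphi|_\Sigma=0$. Thus $\Lambda_k(t)\to\int v(t)\cdot\Phi$. To prove \eqref{euler} it is therefore enough to show that, for all $T$,
\begin{equation}\label{goal}
\int_0^TE_k(t)\,dt\to0,\qquad E_k(t):=\Bigl|N_{\al_k}(u_k(t),\Phi)-\int_\Om v(t)\otimes v(t):\nabla\Phi\Bigr| .
\end{equation}

The functions $E_k$ are uniformly bounded by \eqref{N1}. We claim that, for fixed $t$,
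\begin{equation}\label{claim}
E_k(t)\to0\text{ along any subsequence on which $u_k(t)$ is tame at every point of $K$.}
\end{equation}
Note that $v\otimes v:\nabla\Phi=S(v):\nabla\Phi$ in $\Om$. Extend $\Phi$ smoothly across $\Sigma$. By a partition of unity it suffices to prove that $N_{\al_k}(u_k,X)\to\int S(v):\nabla X$ for smooth $X$ supported in a small disk around a point of $K$. Take $\chi$ equal to $1$ on this disk and supported in $B\cap U$, where $B$ belongs to a patch and $U$ is as in the definition of tameness. Then $\Delta(\chi\psi_k)=\chi\om_k+2\nabla\chi\cdot\nabla\psi_k+\psi_k\Delta\chi$ is diffuse, and $\psi_k$ converges weakly in $H^1(B)$ to a stream function of $v(t)$. Lemma \ref{lem-delort}(b) and \eqref{N2} prove \eqref{claim}.

\smallskip
\emph{Proof of} (i). Here $K\subset\Om$. By Proposition \ref{prop-tame} and \eqref{claim}, $E_k(t)\to0$ for every $t$. Dominated convergence gives \eqref{goal}.

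\smallskip
\emph{Proof of} (ii). The compact set $K\cap\Sigma$ lies in the relative interior of a finite union $I$ of compact arcs of infinite walls. By Proposition \ref{prop-wall}, the functions $b_k(t)=\al_k\int_I\om_k(t)^2$ are bounded in $L^1(0,T)$. Fix $M>0$ and $t$. If there are infinitely many $k$ with $b_k(t)\le M$, then Proposition \ref{prop-tame} applies at every point of $K$ to the subsequence that they form. Hence, by \eqref{claim}, $E_k\mathbf 1_{\{b_k\le M\}}\to0$ pointwise. Dominated convergence and Chebyshev's inequality give
\[
\limsup_k\int_0^TE_k\le C\sup_k\bigl|\{t\in(0,T):b_k(t)>M\}\bigr|\le\frac CM .
\]
Letting $M\to\infty$ proves \eqref{goal}.

\smallskip
\emph{Proof of} (iii). Now $\mu_0=0$, so by \eqref{adm} the sequence $q_k(t)$ is diffuse for every $t$. Propositions \ref{prop-tame} and \ref{prop-diffuse} show that $u_k(t)$ is tame at every point of $\Om\cup\reg$. We conclude as in (i).

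\smallskip
\emph{Proof of} (iv). Fix $t$ and write $q_k(t)=\mu_k+f_k$ as in \eqref{adm}. Let $\mu\ge0$ be any weak-$*$ limit point of $\mu_k$ in $\BM(\overline\Om)$. Along a further subsequence $f_k\rightharpoonup f$ in $L^1(\Om)$, so $\curl v(t)=\mu|_\Om+f$. By Theorem \ref{theo-exist}, $\mu(\overline\Om)+\int f=q_0(\Om)$. Therefore
\[
q_0(\Om)-(\curl v(t))(\Om)=\mu(\partial\Om)\ge0 .
\]
If the left-hand side vanishes, then every such $\mu$ is carried by $\Om$. It has no atoms there, because the measure $\curl v(t)$ belongs to $H^{-1}$. So $q_k(t)$ is diffuse. If this happens for almost every $t$, we conclude as in (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-images}]
Write $\overline x=(x_1,-x_2)$, and let $\Psi\in C_c^\infty(\R^2;\R^2)$ be divergence free. The field $\Phi(x)=\Psi(x)+\overline{\Psi(\overline x)}$ is divergence free and tangent to $\partial\hp$. By the change of variables $x\mapsto\overline x$, each term of \eqref{euler} on $\R^2$ for the extended field and $\Psi$ equals the same term on $\hp$ for $v$ and $\Phi$. Since $\partial\hp$ is an infinite wall, Theorem \ref{theo-conv}(ii) applies.
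\end{proof}

\section{Comments and conclusions}

For vortex sheet data with non-negative singular part, the no-slip $\al$-Euler equations produce weak Euler solutions in every planar domain, and these solutions are boundary coupled along infinite walls. We add two comments.

First, Proposition \ref{prop-wall} uses no sign condition, and neither does Proposition \ref{prop-diffuse}. The sign is needed only to prevent the concentration of the interior part of the vorticity, as in Delort's theorem. We make no claim about convergence when the singular part of $q_0$ changes sign.

Second, on a closed boundary curve, and for data with a non-zero singular part, boundary coupling is obtained here only under the hypothesis in Theorem \ref{theo-conv}(iv). The proof of Proposition \ref{prop-wall} does not extend to that case: the test function has to decrease somewhere along the curve, and the arc on which it does so cannot be sent to infinity. We do not know whether the hypothesis can be removed. The analogous hypothesis appears in \cite{ILNS} for limits of smooth Euler flows.

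\end{document}
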